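\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{H}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\git}{/\!\!/}

\title{Projective normality and Cox rings for quiver varieties}
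\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on an arbitrary quiver variety every section of the line bundle defined by the stability parameter is a polynomial semi-invariant, and hence a linear combination of determinants. The moment map need not be flat, and the parameters need not be generic. We deduce that quiver varieties are projectively normal, and we find generators for the Cox ring of every smooth Nakajima quiver variety.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Q$ be a quiver, possibly with loops, and let $\alpha$ be a dimension vector. The group $G=\prod_i\GL_{\alpha_i}(\C)$ acts on the space $R$ of representations of the double of $Q$, with moment map $\mu$. A deformation parameter $\lambda$ and a stability parameter $\theta$ determine the quiver variety
\[
  \M^\theta=\mu^{-1}(\lambda)\git_\theta\, G
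\]
of \cite{Nak94,CB01}, which we take with its reduced structure. It carries an ample line bundle $\cL_\theta$. We recall the construction in Section~\ref{section:varieties}.

A semi-invariant of weight $\theta$ on the vector space $R$ restricts to a section of $\cL_\theta$. We call such sections \emph{polynomial}. They are explicit: by \cite{DW,DZ,SVdB} they are spanned by the \emph{Schofield determinants}, that is, the determinants of square block matrices whose blocks are linear combinations of paths.

Geometric invariant theory only guarantees that the sections of high powers of $\cL_\theta$ are polynomial. For $\cL_\theta$ itself one cannot extend sections by normality, because the unstable locus in $\mu^{-1}(\lambda)$ can contain divisors, and even irreducible components of excess dimension. Our first result says that they extend all the same.

\begin{alphatheorem}\label{theorem:polynomial}
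For all $Q$, $\alpha$, $\lambda$ and $\theta$, every global section of $\cL_\theta$ on $\M^\theta$ is polynomial. Thus $\HH^0(\M^\theta,\cL_\theta)$ is spanned by Schofield determinants.
\end{alphatheorem}

We prove this by applying Teleman's quantization theorem \cite{Teleman} on $R$, to the terms of the Koszul complex of $\mu$. The widths of the windows for spaces of quiver representations were computed in \cite{BBFPR}. In Section~\ref{subsection:weights} we subtract the weights of the Koszul complex, and find that what remains is governed by the symmetrized Euler form. It has the required sign whenever $\alpha$ lies in the fundamental region. Reflection functors, treated in Section~\ref{subsection:reflections}, move the other dimension vectors into this region. The dimension vectors without stable representations need a further argument, given in Section~\ref{subsection:general}.

There are three applications of the method.

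\paragraph{Projective normality}
Quiver varieties are normal. This is due to Crawley-Boevey \cite{CB03} for $\theta=0$, and to Bellamy--Schedler \cite{BS} for other stability parameters. Theorem~\ref{theorem:polynomial} lifts this to the homogeneous coordinate ring.

\begin{alphacorollary}\label{corollary:normal}
Let $\lambda=0$, and assume that $\M^\theta$ is non-empty. The semi-invariants on $R$ of weights $n\theta$, $n\geq0$, restricted to the semistable locus of $\mu^{-1}(0)$, form a normal graded domain. It equals $\bigoplus_{n\geq0}\HH^0(\M^\theta,\cL_\theta^{\otimes n})$.
\end{alphacorollary}

\paragraph{Smooth quiver varieties}
A stability parameter $\zeta$ is \emph{generic} if $\zeta(e)\neq0$ for all dimension vectors $0<e<\alpha$. Then $\M^\zeta$ is smooth, and every stability parameter $\theta$ defines a line bundle $\cL_\theta$ on it. We can treat all $\theta$ in the closure of the chamber of $\zeta$.

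\begin{alphatheorem}\label{theorem:nef}
Let $\zeta$ be generic, and assume that $\theta(e)\geq0$ for all $0<e<\alpha$ with $\zeta(e)>0$. Then every global section of $\cL_\theta$ on $\M^\zeta$ is polynomial. The morphism $\M^\zeta\to\M^\theta$ has normal image and connected fibres.
\end{alphatheorem}

For cotangent bundles of flag varieties of type A and $\theta=0$, the last sentence contains the normality of nilpotent orbit closures, proved by Kraft--Procesi \cite{KP}. Sections of line bundles were described by Broer \cite{Broer} for cotangent bundles of flag varieties, and by Haiman \cite{Haiman} and Gan--Ginzburg \cite{GG} for the Hilbert scheme of the plane. The comparison of sections with semi-invariants also enters the study of translation bimodules in \cite{BL}. For hypertoric varieties, where $G$ is a torus, it was recently carried out by Brown \cite[Proposition~5.1]{Brown}, also by means of a Koszul complex.

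\paragraph{Cox rings}
Now let $\lambda=0$, let $\zeta$ be generic, and assume that $\alpha_i=1$ for some vertex $i$, so that $X=\M^\zeta$ is a smooth Nakajima quiver variety. Bellamy--Craw--Schedler \cite{BCS23,BCS24} studied its birational geometry, and under mild conditions identified its Cox ring with the ring of semi-invariant functions on the \emph{stable locus}. They observed that this ring is larger than the ring of polynomial semi-invariants already for $\mathrm{T}^*\mathbb{P}^1$ \cite[Example~1.2]{BCS24}, and they computed it for the Hilbert scheme of the plane. Hyperpolygon spaces are the subject of work of Hubbard reported there. In general \cite{BCS24} describes the ring as an intersection of localizations, which leaves the problem of finding generators.

We solve this problem. In Definition~\ref{definition:minimal} we introduce \emph{minimal} dimension vectors. They include all those for which the preprojective algebra has a simple module. A prime divisor on $X$ is \emph{exceptional} if it is contracted by $X\to\M^0$.

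\begin{alphatheorem}\label{theorem:cox}
Every non-empty smooth Nakajima quiver variety is a product of ones with minimal dimension vector. If $\alpha$ is minimal, then the following hold for $X=\M^\zeta$.
\begin{enumerate}
\item If the sections of $\cL_\theta$ do not all vanish on some exceptional divisor, then $\HH^0(X,\cL_\theta)$ is the space of semi-invariants of weight $\theta$ in $\C[R]/(\mu)$.
\item The Cox ring of $X$ is generated by the Schofield determinants and the canonical sections of the finitely many exceptional divisors.
\end{enumerate}
\end{alphatheorem}

Both the extra generators and the passage to minimal dimension vectors are needed, see Examples~\ref{example:P1} and~\ref{example:P2}.

\section{Quiver varieties}\label{section:varieties}

We work over $\C$. Write $Q=(Q_0,Q_1)$, with source and target maps $s$ and $t$. The double $\overline{Q}$ has an opposite arrow $a^*$ for every $a\in Q_1$. We denote the basis vectors of $\Z^{Q_0}$ by $\epsilon_i$, and the representation of dimension vector $\epsilon_i$ on which all arrows vanish by $S_i$. Put
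\[
  (\beta,\gamma)=2\,\beta\cdot\gamma-\sum_{a\in Q_1}\bigl(\beta_{s(a)}\gamma_{t(a)}+\beta_{t(a)}\gamma_{s(a)}\bigr),
  \qquad p(\beta)=1-\tfrac12(\beta,\beta),\qquad |\beta|=\sum_i\beta_i .
\]
The Euler form of $\overline{Q}$ is then
\begin{equation}\label{equation:euler}
  \langle\beta,\gamma\rangle_{\overline{Q}}=(\beta,\gamma)-\beta\cdot\gamma .
\end{equation}

Let $R$ be the space of representations of $\overline{Q}$ on the vector spaces $\C^{\alpha_i}$. The moment map is
\[
  \mu\colon R\to\mathfrak{g}_0,\qquad \mu(M)_i=\sum_{t(a)=i}M_aM_{a^*}-\sum_{s(a)=i}M_{a^*}M_a ,
\]
where $a$ runs over $Q_1$ and $\mathfrak{g}_0\subset\operatorname{Lie}G$ is the subspace of total trace zero. Reversing an arrow of $Q$ does not change $\mu$, up to the substitution $(a,a^*)\mapsto(a^*,-a)$. Vertices with $\alpha_i=0$ may be deleted. For $\lambda\in\C^{Q_0}$ with $\lambda\cdot\alpha=0$ we let $Y$ be $\mu^{-1}(\lambda)$ with its reduced structure.

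\paragraph{Stability}
A \emph{stability parameter} is a homomorphism $\theta\colon\Z^{Q_0}\to\Z$ with $\theta(\alpha)=0$. It gives the character $\chi_\theta(g)=\prod_i\det(g_i)^{-\theta_i}$, where $\theta_i=\theta(\epsilon_i)$, and an equivariant line bundle $L_\theta$ on $R$. For a $G$-stable subvariety $U\subset R$ we write $\SI(U)_\theta=\HH^0(U,L_\theta)^G$. This is the space of regular functions on $U$ with $f(gM)=\chi_\theta(g)f(M)$. Since $G$ is reductive, such an $f$ is polynomial as soon as it is the restriction of some element of $\C[R]$.

It is convenient to use two stability parameters at once.

\begin{definition}
Let $\sigma=(\theta,\zeta)$ be a pair of stability parameters, and order $\Z^2$ lexicographically. A representation $M\in R$ is \emph{$\sigma$-semistable} (resp.\ \emph{$\sigma$-stable}) if the dimension vector $e$ of every proper non-zero subrepresentation satisfies $\sigma(e)\leq0$ (resp.\ $\sigma(e)<0$).
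\end{definition}

This is King's stability \cite{King} for $N\theta+\zeta$ with $N\gg0$, and we identify $\theta$ with $(\theta,0)$. We write $R^\sigma$ and $Y^\sigma$ for the semistable loci, and $\M^\sigma=Y^\sigma\git G$. The points of $\M^\sigma$ correspond to direct sums of stable representations, and there is a projective morphism $\M^\sigma\to\M^\theta$. The character $\chi_\theta$ is trivial on the automorphism group of such a direct sum. Hence $L_\theta$ descends to a line bundle $\cL_\theta$ on $\M^\sigma$, pulled back from $\M^\theta$, and
\[
  \HH^0(\M^\sigma,\cL_\theta)=\SI(Y^\sigma)_\theta .
\]
The map $\mu$ is smooth at every stable representation, because its endomorphisms are scalar. So the stable part of $\M^\sigma$ is smooth of dimension $2p(\alpha)$, or empty.

\paragraph{The fundamental region}
A non-zero $\alpha$ lies in the \emph{fundamental region} if its support is connected and $(\alpha,\epsilon_i)\leq0$ for all $i$. This inequality is automatic if $i$ carries a loop. A \emph{decomposition} of $\alpha$ is an expression $\alpha=\sum_t\beta^t$ with at least two non-zero dimension vectors $\beta^t$. Let $\Sigma$ be the set of non-zero $\alpha$ such that $p(\alpha)>\sum_tp(\beta^t)$ for all decompositions.

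For an extended Dynkin quiver, the one-loop quiver included, we let $\delta$ be the minimal imaginary root. A vertex $k$ with $\delta_k=1$ is called extending.

\begin{theorem}[Crawley-Boevey]\label{theorem:CB}
The following hold.
\begin{enumerate}
\item If $p(\alpha)\geq\sum_tp(\beta^t)$ for all decompositions, then $\mu$ is flat.
\item If $\alpha\in\Sigma$, then $Y$ is irreducible and its general point is a simple representation, for every $\lambda$ with $\lambda\cdot\alpha=0$.
\item If $\alpha\notin\Sigma$ lies in the fundamental region and has full support, then one of the following holds.
\begin{enumerate}
\item[(I)] The quiver $Q$ is extended Dynkin, and $\alpha=m\delta$ with $m\geq2$.
\item[(II)] We have $Q_0=J\sqcup K$, a single arrow connects $J$ and $K$, and its ends $j\in J$ and $k\in K$ satisfy $\alpha_j=\alpha_k=1$.
\item[(III)] We have $Q_0=J\sqcup K$, a single arrow connects $J$ and $K$, with ends $j\in J$ and $k\in K$, and $\alpha_j=1$. The quiver on $K$ is extended Dynkin with extending vertex $k$, and $\alpha|_K=m\delta$ with $m\geq2$.
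\end{enumerate}
\item If $\alpha_i=1$ for some $i$ and $\zeta$ is generic, then $\M^\zeta$ is connected or empty.
\end{enumerate}
\end{theorem}

These are Theorems~1.1, 1.2 and~8.1 of \cite{CB01}, and the application to Nakajima's varieties in its introduction. There $\Sigma$ is called $\Sigma_0$, and it is defined using roots only. This gives the same set. Indeed, the canonical decomposition $\beta=\sum_s\gamma^s$ into roots \cite{Kac82} satisfies $(\gamma^s,\gamma^{s'})\geq0$ for $s\neq s'$, so that $p(\beta)\leq\sum_sp(\gamma^s)$.

\begin{definition}\label{definition:minimal}
We say that $\alpha$ is \emph{of Hilbert type} if its support consists of an extended Dynkin quiver and a vertex $\infty$ without loops, joined by one arrow to an extending vertex $k$, and $\alpha=\epsilon_\infty+m\delta$ with $m\geq2$. We say that $\alpha$ is \emph{minimal} if it lies in $\Sigma$ or is of Hilbert type.
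\end{definition}

\begin{lemma}\label{lemma:hilbert-numerics}
Let $\alpha=\epsilon_\infty+m\delta$ be of Hilbert type. Then $\alpha$ lies in the fundamental region, and $p(\alpha)=m\geq\sum_tp(\beta^t)$ for all decompositions. If equality holds, then $\delta$ is one of the $\beta^t$.
\end{lemma}

\begin{proof}
The numbers $(\alpha,\epsilon_i)$ are $2-m$ for $i=\infty$, $-1$ for $i=k$, and $0$ on the rest of the support. The form $q(\beta)=\frac12(\beta,\beta)$ is positive semidefinite on the extended Dynkin quiver, with radical $\Z\delta$. One term of a decomposition is $\epsilon_\infty+\beta$, and $p(\epsilon_\infty+\beta)=\beta_k-q(\beta)\leq\beta_k$. Every other term $\gamma$ has $p(\gamma)=1-q(\gamma)\leq\gamma_k$. Summing gives the inequality.

In case of equality we have $\beta\in\Z\delta$, and every other term equals $\delta$ or has $\gamma_k=0$. These terms add up to a positive multiple of $\delta$, so one of them equals $\delta$.
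\end{proof}

Cases (II) and (III) can be split into products, as in \cite{CB01}. We need to keep track of the characters.

\begin{lemma}\label{lemma:bridge}
Assume that $Q_0=J\sqcup K$, that a single arrow $a$ connects $J$ and $K$, and that its end $j\in J$ has $\alpha_j=1$. Let $Q'$ be the full subquiver on $J$. Let $Q''$ consist of the full subquiver on $K$ and the arrow $a$, with $j$ replaced by a new vertex $\infty$ of dimension one. For all $\lambda$ and $\theta$ there are parameters $\lambda',\theta'$ for $Q'$ and $\lambda'',\theta''$ for $Q''$ such that
\[
  Y^\theta=(Y')^{\theta'}\times(Y'')^{\theta''},\qquad
  \M^\theta=(\M')^{\theta'}\times(\M'')^{\theta''},\qquad
  \cL_\theta=\cL_{\theta'}\boxtimes\cL_{\theta''}.
\]
\end{lemma}

\begin{proof}
We have $R=R'\times R''$. Orient $a$ away from $j$. Summing the traces of the equations at the vertices in $K$ gives $M_{a^*}M_a=c$, where $c=\sum_{i\in K}\lambda_i\alpha_i$. Hence $Y=Y'\times Y''$, for $\lambda'_j=\lambda_j+c$ and $\lambda''_\infty=-c$, with all other entries unchanged.

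Similarly, put $b=\sum_{i\in K}\theta_i\alpha_i$, $\theta'_j=\theta_j+b$ and $\theta''_\infty=-b$. The embedding $G\to G'\times G''$ given by $g_\infty=g_j$ induces an isomorphism $G/\C^\times\cong G'/\C^\times\times G''/\C^\times$, under which $\chi_\theta$ corresponds to $\chi_{\theta'}\chi_{\theta''}$. So the GIT problem is a product.
\end{proof}

\section{Teleman quantization for the moment map}\label{section:quantization}

\subsection{The quantization theorem}

Let $\sigma=(\theta,\zeta)$, and put $\kappa=N\theta+\zeta$ with $N\gg0$. The complement of $R^\sigma$ is stratified by the Harder--Narasimhan types $(d^1,\dots,d^\ell)$ with $\ell\geq2$, for the slope $\kappa(d)/|d|$. Let $k_1>\dots>k_\ell$ be the slopes of the $d^m$, rescaled to integers by a positive factor. The one-parameter subgroup attached to the stratum acts with weight $k_m$ on a summand of dimension vector $d^m$. Its weight on the determinant of the conormal bundle of the stratum, along its fixed points, is
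\begin{equation}\label{equation:eta}
  \eta=\sum_{m<n}(k_n-k_m)\langle d^m,d^n\rangle_{\overline{Q}} .
\end{equation}
This formula is proved for an arbitrary quiver in \cite[\S3.3]{BBFPR}. With it, the quantization theorem of \cite{Teleman}, in the form of \cite{HL}, reads as follows; see \cite[\S3.1 and \S3.2]{BBFPR}.

\begin{theorem}[Teleman]\label{theorem:teleman}
Let $V$ be a finite-dimensional representation of $G$ on which the scalars act trivially. Assume that for every unstable Harder--Narasimhan type the weights of its one-parameter subgroup on $V$ are smaller than $\eta$. Then $\HH^0(R,\cO\otimes V)^G\to\HH^0(R^\sigma,\cO\otimes V)^G$ is bijective, and $\HH^{\geq1}(R^\sigma,\cO\otimes V)^G=0$.
\end{theorem}

\subsection{Weights of the Koszul complex}\label{subsection:weights}

The section $\mu-\lambda$ of $\cO_R\otimes\mathfrak{g}_0$ has a Koszul complex $\mathcal{K}^\bullet$, with terms $\mathcal{K}^{-j}=\cO_R\otimes\bigwedge^j\mathfrak{g}_0^\vee$. To bound its weights we use the following inequality, which goes back to Kac \cite{Kac80}.

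\begin{lemma}\label{lemma:kac}
Let $\alpha$ lie in the fundamental region, and let $0\leq e\leq\alpha$ be a dimension vector which is not proportional to $\alpha$. Then $(e,\alpha-e)<0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ has full support. Put $u_i=e_i/\alpha_i\in[0,1]$. Using $u_i(1-u_j)=u_i(1-u_i)+u_i(u_i-u_j)$ and the symmetry of the form, we obtain
\[
  (e,\alpha-e)=\sum_{i\in Q_0}u_i(1-u_i)\,\alpha_i\,(\alpha,\epsilon_i)-\sum_{a\in Q_1}\alpha_{s(a)}\alpha_{t(a)}\bigl(u_{s(a)}-u_{t(a)}\bigr)^2 .
\]
The first sum is non-positive. The second is positive, because $Q$ is connected and $u$ is not constant.
\end{proof}

\begin{lemma}\label{lemma:weights}
Let $\alpha$ lie in the fundamental region. For every unstable Harder--Narasimhan type, all weights on the bundles $\mathcal{K}^{-j}\otimes L_\theta$ are smaller than $\eta$.
\end{lemma}

\begin{proof}
Put $e^r=d^1+\dots+d^r$ for $1\leq r<\ell$. A weight on $\bigwedge^j\mathfrak{g}_0^\vee$ is at most the sum of the positive weights on $\mathfrak{g}_0^\vee$, which is
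\[
  w=\sum_{m<n}(k_m-k_n)\,d^m\cdot d^n .
\]
By \eqref{equation:euler} and \eqref{equation:eta},
\[
  \eta-w=-\sum_{m<n}(k_m-k_n)(d^m,d^n)=-\sum_{r=1}^{\ell-1}(k_r-k_{r+1})(e^r,\alpha-e^r).
\]
We have $\kappa(e^r)>0=\kappa(\alpha)$, so $e^r$ is not proportional to $\alpha$. Thus $\eta>w$ by Lemma~\ref{lemma:kac}. Finally, the weight on $L_\theta$ is
\[
  -\sum_mk_m\theta(d^m)=-\sum_{r=1}^{\ell-1}(k_r-k_{r+1})\,\theta(e^r).
\]
It is non-positive, since $\kappa(e^r)>0$ implies $\theta(e^r)\geq0$.
\end{proof}

\begin{proposition}\label{proposition:fundamental}
Let $\alpha$ lie in the fundamental region, let $\sigma=(\theta,\zeta)$, and assume that the $\sigma$-stable representations are dense in $Y^\sigma$. Then restriction identifies the semi-invariants of weight $\theta$ in $\C[R]/(\mu-\lambda)$ with $\SI(Y^\sigma)_\theta$.
\end{proposition}

\begin{proof}
The zero scheme of $\mu-\lambda$ in $R^\sigma$ is smooth of codimension $\dim\mathfrak{g}_0$ along a dense open subset. So it is a generically reduced complete intersection, and hence reduced. Therefore $\mathcal{K}^\bullet|_{R^\sigma}$ is a resolution of $\cO_{Y^\sigma}$.

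By Lemma~\ref{lemma:weights}, Theorem~\ref{theorem:teleman} applies to every term of $\mathcal{K}^\bullet\otimes L_\theta$. Hence $\HH^\bullet(Y^\sigma,L_\theta)^G$ is the cohomology of the complex $\HH^0(R,\mathcal{K}^\bullet\otimes L_\theta)^G$. In degree zero this is the assertion.
\end{proof}

Note that we did not need $\mathcal{K}^\bullet$ to be a resolution on all of $R$.

\subsection{Reflection functors}\label{subsection:reflections}

Isomorphisms between quiver varieties induced by reflections were constructed in \cite{Lusztig,Maffei,Nak03}. We follow Maffei, who also compares the semi-invariants on both sides. We include the argument because we need it for a fixed weight and for pairs of stability parameters.

Let $i$ be a vertex without loops, and orient all arrows of $Q$ at $i$ towards $i$. Put $T=\bigoplus_{t(a)=i}\C^{\alpha_{s(a)}}$. The arrows at $i$ combine into maps
\[
  x\colon T\to\C^{\alpha_i},\qquad y\colon\C^{\alpha_i}\to T .
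\]
The equation at $i$ is $xy=\lambda_i$, and the other equations involve $x$ and $y$ only through $yx$. We have $(\alpha,\epsilon_i)=2\alpha_i-\dim T$.

We use the first fundamental theorem of invariant theory in the following form. Let $n\geq0$. A polynomial on $R$ which transforms under $\GL_{\alpha_i}$ by $\det^n$ (resp.\ $\det^{-n}$) is a form of degree $n$ in the $\alpha_i\times\alpha_i$ minors of $x$ (resp.\ of $y$), whose coefficients are polynomials in the entries of $yx$ and of the remaining arrows.

Let $s_i(\beta)=\beta-(\beta,\epsilon_i)\epsilon_i$. Put $\alpha'=s_i(\alpha)$, so that $\alpha_i'=\dim T-\alpha_i$. Let $\lambda'$ and $\sigma'=(\theta',\zeta')$ be the compositions of the linear forms $\lambda$ and $\sigma$ with $s_i$. We use primes for the objects attached to these data.

\begin{lemma}\label{lemma:reflection}
Assume that $Y^\sigma\neq\emptyset$, and that $\lambda_i\neq0$ or $\sigma(\epsilon_i)\neq0$. Then there is an isomorphism $[Y^\sigma/G]\cong[(Y')^{\sigma'}/G']$ which preserves stable representations. There is also a bijection $\SI(Y^\sigma)_\theta\cong\SI((Y')^{\sigma'})_{\theta'}$ under which the polynomial elements correspond.
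\end{lemma}

\begin{proof}
If $\lambda_i\neq0$, then $x$ is surjective and $y$ is injective. If $\sigma(\epsilon_i)<0$ (resp.\ $>0$), then $x$ is surjective (resp.\ $y$ is injective) for every semistable representation. In all cases $\alpha'_i\geq0$. The construction below is symmetric in the two sets of data, so we may assume that $\sigma(\epsilon_i)\leq0$. Then $\theta_i\leq0$, the map $x$ is surjective on $Y^\sigma$, and $y'$ is injective on $(Y')^{\sigma'}$.

Let $Z\subset Y\times Y'$ consist of the pairs $(M,M')$ which agree away from $i$, for which
\begin{equation}\label{equation:exact}
  0\to\C^{\alpha'_i}\xrightarrow{y'}T\xrightarrow{x}\C^{\alpha_i}\to0
\end{equation}
is exact, and for which $y'x'=yx-\lambda_i$. Given $M\in Y$ with $x$ surjective and a basis $y'$ of $\ker x$, there is a unique $x'$ with $y'x'=yx-\lambda_i$, because $x(yx-\lambda_i)=0$. It satisfies $x'y'=-\lambda_i$, and the resulting $M'$ lies in $Y'$. The same works in the other direction, using $\operatorname{coker}y'$. So $Z$ is a principal $\GL_{\alpha'_i}$-bundle over the locus in $Y$ where $x$ is surjective, and a principal $\GL_{\alpha_i}$-bundle over the locus in $Y'$ where $y'$ is injective.

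Next we compare stability for $(M,M')\in Z$. Consider subspaces $(N_j)_{j\neq i}$ preserved by the arrows away from $i$, and let $N_T\subset T$ be the corresponding subspace. They extend to a subrepresentation of $M$ if and only if $yx$ preserves $N_T$, and the condition for $M'$ is the same. As $\sigma(\epsilon_i)\leq0\leq\sigma'(\epsilon_i)$, the value of $\sigma$ is maximal for the extension $N_i=x(N_T)$, and that of $\sigma'$ is maximal for $N_i'=(y')^{-1}(N_T)$. By \eqref{equation:exact} these two extensions have dimension vectors exchanged by $s_i$, so the two maxima agree. Hence $M$ is semistable if and only if $M'$ is.

The same follows for stability, once we treat the proper non-zero subrepresentations for which all $N_j$ are zero, or all are the whole space. These do not exist if $\lambda_i\neq0$. If $\sigma(\epsilon_i)<0$ they have negative value, because $x$ is surjective and $y'$ is injective. This proves the first claim.

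The determinant of \eqref{equation:exact} is an invertible function $\Delta$ on $Z$. It is characterized by the property that each maximal minor of $x$ is $\Delta$ times the complementary maximal minor of $y'$, with the usual sign. It transforms by $\det(g_i)\det(g'_i)\det(g|_T)^{-1}$. Put $n=-\theta_i\geq0$. The $n$-th power of this character is $\chi_\theta/\chi_{\theta'}$. So the equation $f=\Delta^nf'$ on the semistable part of $Z$ defines a bijection $\SI(Y^\sigma)_\theta\cong\SI((Y')^{\sigma'})_{\theta'}$.

If $f'$ is polynomial, it is a form of degree $n$ in the maximal minors of $y'$, with coefficients depending polynomially on $y'x'=yx-\lambda_i$ and the remaining arrows. Then $f$ is the corresponding form in the maximal minors of $x$, so it is polynomial. The converse follows in the same way.
\end{proof}

When no reflection is available we use the following observation.

\begin{lemma}\label{lemma:simple}
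If $\lambda_i=0$ and $(\alpha,\epsilon_i)>0$, then every $M\in Y$ has $S_i$ as a subrepresentation or as a quotient.
\end{lemma}

\begin{proof}
Otherwise $y$ is injective and $x$ is surjective, and $xy=0$ gives $2\alpha_i\leq\dim T$.
\end{proof}

\section{Main theorem and applications}\label{section:results}

\subsection{Quiver varieties with stable points}

\begin{proposition}\label{proposition:stable}
Let $\sigma=(\theta,\zeta)$, and assume that the $\sigma$-stable representations are dense in $Y^\sigma$. Then every element of $\SI(Y^\sigma)_\theta$ is polynomial.
\end{proposition}

\begin{proof}
We use induction on $|\alpha|$, and we may assume that $Y^\sigma\neq\emptyset$. Since there is a stable representation, the support of $\alpha$ is connected. If $\alpha$ lies in the fundamental region, we apply Proposition~\ref{proposition:fundamental}.

Otherwise $(\alpha,\epsilon_i)>0$ for a vertex $i$, which has no loops. If $\lambda_i=0$ and $\sigma(\epsilon_i)=0$, then a stable representation equals $S_i$ by Lemma~\ref{lemma:simple}, and $R$ is a point. In the remaining case Lemma~\ref{lemma:reflection} replaces $\alpha$ by the smaller dimension vector $s_i(\alpha)$, and it preserves both the hypothesis and the conclusion.
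\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:nef}]
By assumption, $\zeta(e)$ and $(\theta(e),\zeta(e))$ have the same sign for all $0<e<\alpha$, and this sign is not zero. So $Y^\zeta=Y^{(\theta,\zeta)}$, and all its points are stable. Proposition~\ref{proposition:stable} gives the first claim, for $\theta$ and for all its positive multiples.

Let $\pi\colon\M^\zeta\to\M^\theta$ be the projective morphism. The target is covered by the affine open subsets where a polynomial section $h$ of a positive power of $\cL_\theta$ does not vanish. A regular function on the preimage of such a subset has the form $f/h^n$, with $f$ a global section of a power of $\cL_\theta$ on $\M^\zeta$. As $f$ is polynomial, the map $\cO_{\M^\theta}\to\pi_*\cO_{\M^\zeta}$ is surjective. So the Stein factorization of $\pi$ is its image, and this is normal because $\M^\zeta$ is smooth.
\end{proof}

\subsection{Arbitrary dimension vectors and projective normality}\label{subsection:general}

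We first deal with dimension vectors of Hilbert type, and with the multiples of $\delta$, for which the moment map is not flat.

\begin{lemma}\label{lemma:hilbert}
Let $\alpha=\epsilon_\infty+m\delta$ be of Hilbert type, let $\zeta$ be generic, and let $\sigma=(\theta,\zeta)$.
\begin{enumerate}
\item The morphism $\M^\sigma\to\M^\theta$ is surjective.
\item Assume that $\lambda\cdot\delta=\theta(\delta)=0$. The simple representations of dimension vector $\delta$ which satisfy the moment map equations form a smooth surface $S$. The morphism
\[
  \Sym^mS\to\M^\theta,\qquad(M_1,\dots,M_m)\mapsto S_\infty\oplus M_1\oplus\dots\oplus M_m,
\]
is injective and has dense image.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak{z}$ be the space of all deformation parameters, and put $\mathcal{Y}=\mu^{-1}(\mathfrak{z})$. By Lemma~\ref{lemma:hilbert-numerics} and Theorem~\ref{theorem:CB}(1), the morphism $\mathcal{Y}\to\mathfrak{z}$ is flat, hence open. As $\alpha$ is indivisible, a general element of $\mathfrak{z}$ is orthogonal to no dimension vector $0<e<\alpha$. Taking traces, we see that all representations above it are simple. So the simple representations are dense in $\mathcal{Y}$. The projective morphism $\mathcal{Y}^\sigma\git G\to\mathcal{Y}^\theta\git G$ is therefore surjective, and (1) follows by passing to the fibre over $\lambda$.

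By (1) and Theorem~\ref{theorem:CB}(4), the variety $\M^\theta$ is irreducible of dimension at most $2m$. We have $\delta\in\Sigma$ and $p(\delta)=1$, so $S$ is a smooth surface by Theorem~\ref{theorem:CB}(2). The morphism in (2) is injective because the simple summands are determined by the direct sum. Its image has dimension $2m$, so it is dense.
\end{proof}

\begin{lemma}\label{lemma:terminal}
Theorem~\ref{theorem:polynomial} holds if $\alpha$ is of Hilbert type. It also holds if $Q$ is extended Dynkin and $\alpha=m\delta$ with $m\geq2$.
\end{lemma}

\begin{proof}
In the first case, take $\sigma$ as in Lemma~\ref{lemma:hilbert}. Given a section of $\cL_\theta$ on $\M^\theta$, Proposition~\ref{proposition:stable} provides a polynomial section with the same pullback to $\M^\sigma$. The two sections agree, because $\M^\sigma\to\M^\theta$ is surjective and $\M^\theta$ is reduced.

In the second case, add a vertex $\infty$ with $\lambda_\infty=\theta_\infty=0$ to obtain a dimension vector of Hilbert type, with quiver variety $\widehat{\M}^\theta$. Setting the two new arrows to zero gives a closed immersion $\M^\theta\to\widehat{\M}^\theta$, compatible with $\cL_\theta$ and with polynomial sections. Its image is dense by Lemma~\ref{lemma:hilbert}(2). Both varieties are reduced, so it is an isomorphism, and we are in the first case.
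\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:polynomial}]
We use induction on $|\alpha|+\#Q_1$, the case $\alpha=0$ being trivial. We may assume that $Y^\theta\neq\emptyset$ and that $\alpha$ has full support. If $Q$ is disconnected, then $Y^\theta$ is a product, and we conclude by the K\"unneth formula. So let $Q$ be connected.

Suppose that $(\alpha,\epsilon_i)>0$ for some $i$. If $(\lambda_i,\theta_i)\neq0$, we apply Lemma~\ref{lemma:reflection} and the induction hypothesis. Suppose that $\lambda_i=\theta_i=0$, and let $f\in\SI(Y^\theta)_\theta$. The function $M'\mapsto f(M'\oplus S_i)$, defined on the semistable representations of dimension vector $\alpha-\epsilon_i$, is polynomial by induction. Being invariant under change of basis at $i$, it is a polynomial in the entries of $yx$ and of the arrows away from $i$. The same expression defines a $\GL_{\alpha_i}$-invariant polynomial $h$ on $R$.

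By Lemma~\ref{lemma:simple}, every $M\in Y^\theta$ is an extension of $S_i$ and some $M'$, in one order or the other. The representation $M'\oplus S_i$ is semistable, and it lies in the closure of the $\GL_{\alpha_i}$-orbit of $M$. Hence
\[
  f(M)=f(M'\oplus S_i)=h(M'\oplus S_i)=h(M),
\]
so $f$ is polynomial.

It remains to consider $\alpha$ in the fundamental region. If $\alpha\in\Sigma$, then the stable representations are dense in $Y^\theta$ by Theorem~\ref{theorem:CB}(2), and Proposition~\ref{proposition:fundamental} applies. Otherwise we are in one of the cases of Theorem~\ref{theorem:CB}(3). Case (I) is covered by Lemma~\ref{lemma:terminal}.

In cases (II) and (III) we use Lemma~\ref{lemma:bridge} and the K\"unneth formula. The induction hypothesis applies to both factors, unless $J=\{j\}$ and $j$ has no loops. In case (II) this would give $(\alpha,\epsilon_j)=1$, which is excluded. In case (III) it means that $\alpha$ is of Hilbert type, and Lemma~\ref{lemma:terminal} applies.
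\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:normal}]
For $n\geq1$ the graded pieces agree by Theorem~\ref{theorem:polynomial}, applied to $n\theta$. For $n=0$ we need that every invariant function on $Y^\theta$ is polynomial. This is proved by the same induction, with weight $0$ and stability $(0,\theta)$, for which Proposition~\ref{proposition:fundamental} and Lemma~\ref{lemma:reflection} apply. In Lemma~\ref{lemma:terminal} one applies Proposition~\ref{proposition:stable} to the pair $(0,N\theta+\zeta)$ with $N\gg0$.

The variety $\M^\theta$ is irreducible and normal by \cite{BS}, so the section ring of $\cL_\theta$ is a normal domain.
\end{proof}

\subsection{Cox rings}

From now on $\lambda=0$, some entry of $\alpha$ equals $1$, the parameter $\zeta$ is generic, and $X=\M^\zeta$ is non-empty. By McGerty--Nevins \cite{MN} every line bundle on $X$ is isomorphic to some $\cL_\theta$. So the ring
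\begin{equation}\label{equation:cox}
  \bigoplus_\theta\HH^0(X,\cL_\theta)
\end{equation}
maps onto the Cox ring of $X$, and it is the Cox ring when $\theta\mapsto\cL_\theta$ is injective; compare \cite{BCS24}. We will prove Theorem~\ref{theorem:cox}(2) for the ring \eqref{equation:cox}.

\begin{lemma}\label{lemma:product}
The variety $X$ is a product of smooth Nakajima quiver varieties with minimal dimension vectors. A minimal dimension vector lies in the fundamental region, or equals some $\epsilon_i$.
\end{lemma}

\begin{proof}
For an indivisible dimension vector, a parameter for which all semistable points of $Y$ are stable can be made generic by a small perturbation, without changing the semistable locus. So it suffices to preserve this weaker property, which says that $G/\C^\times$ acts freely on the semistable locus.

We use induction on $|\alpha|+\#Q_1$, and we may assume that $\alpha$ is not minimal. Suppose that $(\alpha,\epsilon_i)>0$. Since $\alpha\neq\epsilon_i$ we have $\zeta_i\neq0$, so we can apply Lemma~\ref{lemma:reflection}. The new dimension vector still has an entry equal to $1$: if $\alpha_i=1$, then $\dim T=1$, so a neighbour of $i$ has dimension one.

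Otherwise $\alpha$ lies in the fundamental region. Being indivisible, it falls under case (II) or (III) of Theorem~\ref{theorem:CB}(3). As in the proof of Theorem~\ref{theorem:polynomial}, Lemma~\ref{lemma:bridge} splits $X$ into two factors to which the induction hypothesis applies.

The last claim follows from Lemma~\ref{lemma:hilbert-numerics} for Hilbert type, and from Theorem~\ref{theorem:CB}(2) and Lemma~\ref{lemma:simple} for $\alpha\in\Sigma$.
\end{proof}

Let $\alpha$ be minimal. Then $X\to\M^0$ is generically finite, by Theorem~\ref{theorem:CB}(2) or by Lemma~\ref{lemma:hilbert}. So $X$ has finitely many exceptional divisors. Let $\mathcal{C}$ be the set of stability parameters $\theta$ such that the $\theta$-unstable points of $X$ form a subset of codimension at least two.

\begin{lemma}\label{lemma:small}
Let $\theta\in\mathcal{C}$, and put $X'=\M^{(\theta,\zeta)}$. The $\theta$-semistable points of $X$ form a common open subset of $X$ and $X'$, whose complement has codimension at least two in both. In particular $\HH^0(X,\cL_\chi)=\HH^0(X',\cL_\chi)$ for every stability parameter $\chi$.
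\end{lemma}

\begin{proof}
A representation which is $\theta$-semistable and $\zeta$-stable is $(\theta,\zeta)$-stable. So these points form a common dense open subset $U$. The varieties $X$ and $X'$ are smooth, irreducible and projective over $\M^0$, and their canonical bundles are trivial because they are symplectic. Hence the birational map between them is an isomorphism in codimension one \cite[\S3.8]{KM}. Every prime divisor of $X'$ is thus the strict transform of a prime divisor of $X$, and so it meets $U$.
\end{proof}

\begin{proposition}\label{proposition:fixed}
If $\theta\notin\mathcal{C}$, then all sections of $\cL_\theta$ vanish on some exceptional divisor of $X$.
\end{proposition}

\begin{proof}
Follow the segment from $\zeta$ to $\theta$, and stop at the last point at which the general point of every prime divisor of $X$ is semistable. This point exists and is rational, since only finitely many dimension vectors of subrepresentations occur. It lies in the interior of the segment. After rescaling we obtain $\vartheta=b\zeta+c\theta\in\mathcal{C}$ with $b,c>0$, and a prime divisor $D\subset X$ whose general point is $\vartheta$-semistable but not $\vartheta$-stable.

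Put $X'=\M^{(\vartheta,\zeta)}$. We claim that $\pi\colon X'\to\M^\vartheta$ contracts a prime divisor. The non-stable points of $\M^\vartheta$ whose summands have dimension vectors $\beta^t$ form a subset of dimension at most $2\sum_tp(\beta^t)$. If $\alpha\in\Sigma$, this is at most $\dim X'-2$. The same holds if $\alpha$ is of Hilbert type and $\vartheta(\delta)\neq0$, by Lemma~\ref{lemma:hilbert-numerics}. In these cases $\pi$ contracts the strict transform of $D$.

Now let $\alpha$ be of Hilbert type, with $\vartheta(\delta)=0$. By Lemma~\ref{lemma:hilbert} and Theorem~\ref{theorem:nef}, the variety $\M^\vartheta$ is normal of dimension $2m$, and $\pi$ is birational. By Zariski's main theorem, the injective morphism $\Sym^mS\to\M^\vartheta$ is an open immersion. The variety $\Sym^mS$ is $\mathbb{Q}$-factorial, and it is singular because $m\geq2$. So the exceptional locus of $\pi$ above it is non-empty and of pure codimension one \cite[Corollary~2.63]{KM}. This proves the claim.

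The contracted divisor is covered by complete curves $C$ in the fibres of $\pi$. For these we have $\cL_\vartheta\cdot C=0$. We also have $\cL_\zeta\cdot C>0$, because $\cL_{N\vartheta+\zeta}$ is ample on $X'$ for $N\gg0$. Hence $\cL_\theta\cdot C<0$, and all sections of $\cL_\theta$ on $X'$ vanish on this divisor. By Lemma~\ref{lemma:small} the same holds for its strict transform in $X$, which is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cox}]
The first sentence is Lemma~\ref{lemma:product}. Let $\alpha$ be minimal. If it is not in the fundamental region, then $R$ is a point and there is nothing to prove.

Under the hypothesis of (1) we have $\theta\in\mathcal{C}$, by Proposition~\ref{proposition:fixed}. For $\theta\in\mathcal{C}$, Lemma~\ref{lemma:small} gives $\HH^0(X,\cL_\theta)=\SI(Y^{(\theta,\zeta)})_\theta$. This space is computed by Proposition~\ref{proposition:fundamental}, which proves (1).

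For each exceptional divisor $D$ choose $\theta_D$ and a section $s_D$ of $\cL_{\theta_D}$ with divisor $D$. Let $f$ be a non-zero section of $\cL_\theta$. Dividing it by a monomial in the $s_D$, we obtain a section of some $\cL_\chi$ which vanishes on no exceptional divisor. By (1) this section is polynomial, and hence a linear combination of Schofield determinants. This proves (2).
\end{proof}

\begin{remark}
For minimal $\alpha$ the moment map is flat, so $\mathcal{K}^\bullet$ resolves $\C[R]/(\mu)$. Under the hypothesis of Theorem~\ref{theorem:cox}(1), the Hilbert series of $\HH^0(X,\cL_\theta)$ for the polynomial degree is therefore
\[
  \int\chi_\theta(g)^{-1}\,\frac{\det(1-z^2g\mid\mathfrak{g}_0)}{\det(1-zg\mid R)}\,\mathrm{d}g ,
\]
where we integrate over $\prod_i\mathrm{U}(\alpha_i)$ with its normalized Haar measure.
\end{remark}

We end with two examples which delimit Theorem~\ref{theorem:cox}.

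\begin{example}\label{example:P1}
Let $Q$ have two arrows from $\infty$ to a second vertex, and let $\alpha=(1,1)\in\Sigma$. Then $Y$ is given by $x_1y_1+x_2y_2=0$. The stability condition $(x_1,x_2)\neq0$ gives $X=\mathrm{T}^*\mathbb{P}^1$, as in \cite[Example~1.2]{BCS24}. The zero section is the only exceptional divisor. Its canonical section $s=y_1/x_2=-y_2/x_1$ is not polynomial, and the Cox ring is $\C[x_1,x_2,s]$.
\end{example}

\begin{example}\label{example:P2}
Now take three arrows and $\alpha=(1,2)$, with the stability condition that $x\colon\C^3\to\C^2$ is surjective. Then $X=\mathrm{T}^*\mathbb{P}^2$, which has no exceptional divisors. The equation $xy=0$ forces $y$ to have rank at most one, so all its maximal minors vanish on $X$. Thus the line bundles of negative degree on the zero section have no non-zero polynomial sections, although they do have non-zero sections. Here $\alpha$ is not minimal. One reflection replaces it by $(1,1)\in\Sigma$, and Theorem~\ref{theorem:cox} then gives the Cox ring $\C[x_1,x_2,x_3,y_1,y_2,y_3]/(\sum_ix_iy_i)$.
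\end{example}

\end{document}
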